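\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Coupled Josephson junctions: $2H$ dc voltages controlled by one current with $H$ harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ overdamped noisy Josephson junctions connected by resistors. A single
unbiased ac current is fed into the network, and we ask which dc voltages it can produce.
For two junctions we prove that, at every coupling strength $0<\alpha<1$ and every positive
temperature, a biharmonic current yields any prescribed pair of sufficiently small voltages.
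For a generic network, a current with $H\ge2$ harmonics has the corresponding property if and
only if $N\le 2H$. Thus two harmonics control four junctions but not five. If the number of
harmonics is unrestricted, one current reaches at low temperature every voltage vector strictly
inside the bounds set by the critical currents. This happens exactly when the coefficients with
which the current acts on the junctions are rationally independent.
\end{abstract}

\maketitle

\section{Introduction}

A force of zero mean can drive a steady current through a periodic structure. This ratchet
effect is known for colloids, cold atoms, vortices and superconducting circuits
\cite{reimann,hanggi}. In a symmetric structure its simplest source is a signal with two
harmonics, and for a Josephson junction the resulting current is a dc voltage. For a single
degree of freedom, the dependence on the phases of the harmonics is strongly constrained by
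symmetry \cite{cuesta}. Much less is known when several interacting degrees of freedom share
one signal.

Machura, Spiechowicz, Kostur and {\L}uczka \cite{source} simulated two junctions coupled by a
shunt resistor, with a biharmonic current acting on one of them. They found parameter windows
for each of the four sign combinations of the two voltages. Numerical studies of the same circuit
also cover dc bias and currents split between the junctions \cite{januszewski,follow1,follow2}.
In related systems, one can steer a passive species through an active one \cite{savelev}, select
the direction of motion on a surface \cite{speer,cubero2d}, or send several species in different
directions \cite{mukho}. These works exhibit regimes of transport. To our knowledge, it has not
been shown that one unbiased signal can give \emph{prescribed values} to several coupled
voltages, and the number of harmonics needed for this has not been determined. We answer both
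questions, and we also find the largest range of voltages that one signal can cover.

Our tools are classical. High-frequency expansions of ratchet currents are reviewed in
\cite{reimann}, and the leading term below is a form of stochastic Stokes drift \cite{jansons}.
Oscillations of the harmonic-mixing current with the amplitude were observed in
\cite{borromeo}. Rational independence combined with fast switching is a known way of making one
control act like several \cite{chambrion}. The step that gives the sharp count is to use the
phases accumulated at the $2H$ turning points of the drive as control variables.

Section 2 defines the network. Section 3 introduces the driving and states the results. In
section 4 we derive the response to a fast and strong current. In section 5 we use it to control
the voltages, and then treat arbitrary waveforms. Section 6 is a summary.

\section{Model and its dynamics}

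Let $\phi=(\phi_1,\dots,\phi_N)$ be the phase differences across $N$ junctions of negligible
capacitance, embedded in a resistive network with one current source $I(t)$. In dimensionless
form the Kirchhoff and Josephson relations give
\begin{equation}\label{model}
\dot\phi=b\,I(t)-MK\sin\phi+\sqrt{D}\,\eta(t),\qquad
\langle\eta_j(t)\eta_l(t')\rangle=Q_{jl}\,\delta(t-t').
\end{equation}
Here $\sin\phi$ is taken componentwise, and $K=\mathrm{diag}(K_1,\dots,K_N)$ contains the
critical currents $K_j>0$. The resistance matrix $M$ and the covariance $Q$ of the Gaussian
white noise are symmetric and positive definite, and $D>0$ is the temperature. If the source is
connected across the first junction, then $b=Me_1$, where $e_1,\dots,e_N$ is the standard
basis. We allow any vector $b$.

The circuit of \cite{source,nerenberg} has junction resistances $R_1,R_2$ and an external shunt
$R_3$. It corresponds to
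\begin{equation}\label{two}
M=\left(\begin{array}{cc}1&\alpha\\ \alpha&\alpha\beta\end{array}\right),\quad
b=(1,\alpha),\quad \alpha=\frac{R_2}{R_2+R_3},\quad \beta=1+\frac{R_3}{R_1}.
\end{equation}
Identical junctions have $K_1=K_2=\alpha\beta=1$. In \cite{source} the matrix $Q$ is taken to be
diagonal, whereas the fluctuation--dissipation relation gives $Q=M$. Our results cover both
choices.

Two junctions exchanged by a symmetry of the driven network always carry equal voltages, so the
source has to distinguish the junctions. We assume throughout that \emph{the numbers $|b_j|$ are
non-zero and pairwise distinct}. After reversing the orientation of some junctions we may take
all $b_j>0$. We call the network \emph{non-resonant} if $b_1,\dots,b_N$ are linearly independent
over the rationals. This excludes only a set of vectors $b$ of measure zero. For the circuit
(\ref{two}) it means that $\alpha$ is irrational.

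\section{System driven by multi-harmonic current}

We apply the unbiased current
\begin{equation}\label{drive}
I(t)=\sum_{m=1}^{H}a_m\cos(m\omega t+\theta_m)=\omega\,y'(\omega t),
\end{equation}
where $y(\tau)$ is a real trigonometric polynomial of degree at most $H$. The biharmonic current
is the case $H=2$. The shifted phases $x=\phi-b\,y(\omega t)$ obey
\begin{equation}\label{xeq}
\dot x=f(x,\omega t)+\sqrt D\,\eta(t),\qquad f(x,\tau)=-MK\sin[x+b\,y(\tau)].
\end{equation}
The vector of dc voltages is $v=\langle\dot\phi\rangle=\langle\dot x\rangle$, where the brackets
denote the average over noise and over long times. For a fixed network and temperature, let
$\cA_H\subset\R^N$ be the set of all $v$ obtained by varying $\omega>0$, $a_m$ and $\theta_m$.
Put $\cA_\infty=\bigcup_H\cA_H$. Three general conclusions can be drawn at once.

(A) -- The noise is non-degenerate, so the phases modulo $2\pi$ approach a unique time-periodic
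state with positive density. Hence $v$ does not depend on the initial condition. Averaging
(\ref{model}) gives $v=-MK\langle\sin\phi\rangle$, and therefore $v$ lies in the open
parallelepiped
\begin{equation}\label{Pi}
\Pi=MK\,(-1,1)^N .
\end{equation}
The same bound would hold if every junction had its own unbiased source.

(B) -- The voltages are real-analytic in $\omega$ and in the Fourier coefficients of $y$. Indeed,
write the Fokker--Planck equation on the torus in the time $\tau=\omega t$. Its Duhamel series
about the heat semigroup converges for complex parameters near the real ones. The map over one
period is thus a holomorphic family of compact operators on $L^2$. By positivity its eigenvalue
$1$ is simple, so the periodic density is analytic in the parameters \cite[chapter VII]{kato}.

(C) -- A shift of time removes $\theta_1$. Thus $\cA_H$ is a smooth image of a space of $2H$
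parameters, and it has measure zero if $N>2H$.

We can now ask: (a) Can two harmonics set both voltages of the circuit (\ref{two}) at will?
(b) Is the count in (C) the only obstruction for larger networks? (c) How much of $\Pi$ can one
source reach? The answers are as follows.

\begin{theorem}\label{th1}
For the circuit (\ref{two}) with any $0<\alpha<1$, any critical currents and any $D>0$, the set
$\cA_2$ contains a disc centred at the origin.
\end{theorem}

\begin{theorem}\label{th2}
Let $H\ge2$ and $D>0$.\\
{\rm(i)} The set $\cA_H$ has interior points if and only if $N\le2H$.\\
{\rm(ii)} For a non-resonant network, $\cA_H$ contains a ball centred at the origin if and only
if $N\le2H$.\\
{\rm(iii)} For every network, resonant or not, $\cA_H$ contains such a ball if $N\le H-1$.\\
{\rm(iv)} For a non-resonant network of any size, the directions of the non-zero vectors of
$\cA_2$ are dense in the unit sphere. In particular, a biharmonic current realizes all $2^N$
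sign patterns.
\end{theorem}

\begin{theorem}\label{th3}
The network is non-resonant if and only if each compact subset of $\Pi$ is contained in
$\cA_\infty$ for all sufficiently small $D>0$.
\end{theorem}

Theorem \ref{th1} includes, for example, $v_1=0$ with $v_2\neq0$: the driven junction has no dc
voltage while the undriven one has a voltage of either sign.

The proofs of theorems \ref{th1} and \ref{th2} use fast and strong currents, but independent
tuning is not confined to that regime. If $N\le2H$, theorem \ref{th2}(i) and Sard's theorem show
that some $N\times N$ minor of the Jacobian of $v$ with respect to the drive parameters is not
identically zero. By (B) it vanishes only on a null set. Thus \emph{near almost every current
(\ref{drive}), all $N$ voltages can be adjusted independently}.

\section{Voltage response to fast and strong current}

\subsection{High frequency}

For a real $2\pi$-periodic function $z$, expand $e^{iz(\tau)}=\sum_nc_ne^{in\tau}$ and define
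\begin{equation}\label{S}
S(z)=\sum_{n\ne0}\frac{|c_n|^2}{n}.
\end{equation}
Let $c_{j,n}$ be the coefficients for $z=b_jy$, and put
\[
C=\max_j|c_{j,0}|,\qquad \Gamma=\max_j\sum_{n\neq0}\frac{|c_{j,n}|^2}{|n|}.
\]

\begin{lemma}\label{l1}
There are constants $C_0,L>0$, depending only on $M,K,Q,D$, such that for $C\le C_0$
\begin{equation}\label{hf}
\Big|\,\omega v+\frac12\sum_jK_j^2M_{jj}\,S(b_jy)\,Me_j\Big|\le L\,C\,\Gamma+O(1/\omega).
\end{equation}
The last term is uniform for $y$ in a bounded set of polynomials of degree at most $H$.
\end{lemma}

\noindent{\it Proof.} We use perturbed test functions \cite{pavliotis}. A bar denotes the
average over $\tau$. Write $f=f_0+f_1$ with $f_0=\overline f$, and let $g$ be the primitive of
$f_1$ in $\tau$ with $\overline g=0$. Put
\[
\cL_0=\frac D2\sum_{j,l}Q_{jl}\partial_j\partial_l+f_0\cdot\nabla,\qquad
\cL_\tau=\cL_0+f_1\cdot\nabla,
\]
and let $\rho$ be the invariant probability density of $\cL_0$ on the torus. We have
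\[
f_0=-\sum_jK_j|c_{j,0}|\sin(x_j+\arg c_{j,0})\,Me_j .
\]
This field is odd, and hence $\rho$ is even, under inversion about the point
$x_j=-\arg c_{j,0}$. Therefore $\int f_0\rho\,dx=0$, and $\cL_0\chi=-f_0$ has a smooth periodic
vector solution of zero spatial mean. The function $\psi=x+\chi$ satisfies $\cL_0\psi=0$.

Set $\psi_1=-(g\cdot\nabla)\psi$, so that $\partial_\tau\psi_1+\cL_\tau\psi=0$. Since
$f_1=\partial_\tau g$, the matrix $\overline{f_{1,j}\,g_l}$ is antisymmetric. The second
derivatives of $\psi$ therefore drop out of the average of $\cL_\tau\psi_1$, leaving
\[
\overline{\cL_\tau\psi_1}=(U\cdot\nabla)\psi,\qquad U=-\overline{(f_1\cdot\nabla)g}.
\]
Let $V=\int\rho\,(U\cdot\nabla)\psi\,dx$. Solve, in periodic functions, first
$\cL_0\chi_1=V-(U\cdot\nabla)\psi$ and then
$\partial_\tau\psi_2=V-\cL_\tau(\psi_1+\chi_1)$. Both solvability conditions hold by
construction. For $\Psi=\psi+(\psi_1+\chi_1)/\omega+\psi_2/\omega^2$ we obtain
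\[
(\omega\partial_\tau+\cL_\tau)\Psi=V/\omega+\cL_\tau\psi_2/\omega^2 .
\]
As $\Psi-x$ is bounded, It\^o's formula gives $\omega v=V+O(1/\omega)$. The remainder is uniform
in $y$ by elliptic regularity.

It remains to evaluate $V$. With $G_j(\tau)=\sum_{n\ne0}c_{j,n}e^{in\tau}/(in)$,
\[
U=-\sum_{j,l}K_jK_lM_{jl}\;\overline{\re(e^{ix_j}G_j)\,\im(e^{ix_l}G_l')}\;Me_j .
\]
The Parseval and Cauchy--Schwarz relations give $\sup|U|=O(\Gamma)$. In the uniform average over
$x$ only the terms $j=l$ survive, and the barred factor becomes $S(b_jy)/2$. The uniform average
of $U$ is thus $-\frac12\sum_jK_j^2M_{jj}S(b_jy)Me_j$.

Finally, $\sup|f_0|=O(C)$. Multiply the equations for $\chi$ and $\rho$ by $\chi$ and $\rho$,
integrate, and use the Poincar\'e inequality. For small $C$ this gives $\|\nabla\chi\|_2=O(C)$
and $\|\rho-(2\pi)^{-N}\|_2=O(C)$. Hence $V$ differs from the uniform average of $U$ by
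$O(C\Gamma)$. \eop

\subsection{Large amplitude}

We call $Y$ a \emph{carrier} if it is an even trigonometric polynomial of degree $H$ with $2H$
non-degenerate critical points $0=\tau_0<\dots<\tau_{2H-1}<2\pi$. Let $\kappa$ be the odd
$2\pi$-periodic function with $\kappa(r)=\pi-r$ for $0<r<2\pi$. Define
$s_k=\mathrm{sign}\,Y''(\tau_k)$ and, for $\vartheta\in\R^{2H}$,
\begin{equation}\label{F}
w_{kl}=\frac{\kappa(\tau_k-\tau_l)}{\sqrt{|Y''(\tau_k)Y''(\tau_l)|}},\qquad
F(\vartheta)=\frac12\sum_{k,l}w_{kl}\sin(\vartheta_k-\vartheta_l).
\end{equation}
The matrix $w$ is antisymmetric. For $k\ne l$, the entry $w_{kl}$ vanishes only if
$|\tau_k-\tau_l|=\pi$.

\begin{lemma}\label{l2}
Let $y=AY+h$, with $h$ in a bounded set of trigonometric polynomials of degree at most $H$.
Put $\vartheta^{(j)}_k=b_jy(\tau_k)+\pi s_k/4$. As $A\to\infty$, uniformly in $h$,
\[
S(b_jy)=\frac{F(\vartheta^{(j)})}{\pi b_jA}+O\Big(\frac{\ln A}{A^2}\Big),\quad
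C=O(A^{-1/2}),\quad \Gamma=O\Big(\frac{\ln A}{A}\Big).
\]
\end{lemma}

\noindent{\it Proof.} Fix $j$, and write $z=b_jy$ and $B=b_jA$. For some $\delta>0$ the circle is
covered by finitely many open arcs, on each of which either $|Y'|>\delta$ or $|Y''|>\delta$. Let
$|n|\le\delta B/2$. In the integral for $c_n$, integration by parts gives $O(1/B)$ on arcs of the
first kind. Van der Corput's lemma \cite[chapter VIII]{stein} gives $O(B^{-1/2})$ on arcs of the
second kind. The remaining $n$ contribute $O(1/B)$ to $\Gamma$, because $\sum|c_n|^2=1$. This
proves the bounds on $C$ and $\Gamma$.

Since $\sum_{n\ne0}e^{-inr}/n=-i\kappa(r)$, we have
\begin{equation}\label{double}
S(z)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\kappa(\tau-\tau')\sin[z(\tau)-z(\tau')]\,d\tau\,d\tau' .
\end{equation}
Split this integral by a smooth even cut-off in $r=\tau-\tau'$. The cut-off equals $1$ near
$r=0$ and is supported in $|r|<r_0$, where $r_0$ is small and fixed.

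Away from the diagonal the amplitude is smooth, and the phase $B[Y(\tau)-Y(\tau')]$ has the
non-degenerate critical points $(\tau_k,\tau_l)$, $k\ne l$. By the method of stationary phase
\cite{stein}, each contributes
$(2\pi/B)\,w_{kl}\sin(\vartheta^{(j)}_k-\vartheta^{(j)}_l)$ to the double integral, with total
error $O(B^{-2})$. This gives the stated main term.

Near the diagonal, put $\tau=\lambda+r/2$ and $\tau'=\lambda-r/2$. By symmetry it suffices to
take $r>0$, where $\kappa$ is smooth. Write
\[
e^{i[z(\tau)-z(\tau')]}=e^{iBrR(\lambda,r)}\,[1+r\,a(\lambda,r)],\qquad
rR=Y(\tau)-Y(\tau').
\]
The functions $R$ and $a$ are smooth and independent of $B$, and $R(\lambda,0)=Y'(\lambda)$.
Because $Y$ is even, $R$ is odd in $\lambda$. The term $1$ in the bracket therefore contributes
nothing to the imaginary part.

For the term $ra$, use a partition of unity in $\lambda$ subordinate to the arcs. Where
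$|Y''|>\delta$, we have $|\partial_\lambda R|\ge\delta/2$. Two integrations by parts in $\lambda$
bound the contribution by a multiple of
\[
\int_0^{r_0}r\,(1+Br)^{-2}\,dr=O(B^{-2}\ln B).
\]
Where $|Y'|>\delta$, we have $|\partial_r(rR)|\ge\delta/2$. The amplitude vanishes at $r=0$, so
two integrations by parts in $r$ give $O(B^{-2})$. \eop

The two lemmas combine into the response formula
\begin{equation}\label{main}
\omega A\,v=\Lambda\,\big(F(\vartheta^{(j)})\big)_{j=1}^N+O(A^{-1/2}\ln A)+O_A(1/\omega),
\end{equation}
where the constant in the last term may depend on $A$, and
\[
\Lambda=-\frac1{2\pi}\,M\,\mathrm{diag}\big(K_j^2M_{jj}/b_j\big).
\]
The matrix $\Lambda$ is invertible. The temperature enters (\ref{main}) only through the error
terms.

\section{Voltage control}

\subsection{From the response formula to exact voltages}

We call $\Theta=(\vartheta^{(1)},\dots,\vartheta^{(N)})$ \emph{admissible} if, modulo $2\pi$, it
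lies in the closure of the set of points
\begin{equation}\label{adm}
\vartheta^{(j)}=b_jq+\pi s/4\quad(j=1,\dots,N),\qquad q\in\R^{2H}.
\end{equation}
Kronecker's theorem \cite{hardy} states that for rationally independent $b_j$ the line $\R b$ is
dense modulo $2\pi$. Hence in a non-resonant network every $\Theta$ is admissible. Let
$J(\Theta)$ be the matrix with the $N$ rows
$\big(F(\vartheta^{(j)}),\,b_j\nabla F(\vartheta^{(j)})\big)$.

\begin{lemma}\label{l3}
Let $\Theta$ be admissible and let $J(\Theta)$ have rank $N$. Then there is an open ball
$\mathcal B$, centred at $\xi_0=\Lambda(F(\vartheta^{(j)}))_j$, such that
$\varepsilon\mathcal B\subset\cA_H$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\noindent{\it Proof.} Put $\Phi(q)=\Lambda\big(F(\vartheta^{(j)}+b_jq)\big)_j$. The map
$(\varrho,q)\mapsto\varrho\,\Phi(q)$ is a submersion at $(1,0)$. On some ball
$|\xi-\xi_0|\le2\delta$ it therefore has a continuous right inverse $(\varrho(\xi),q(\xi))$, with
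$1/2\le\varrho\le2$. By trigonometric interpolation there is a linear map $q\mapsto h_q$ into the
polynomials of degree at most $H$ such that $h_q(\tau_k)=q_k$ for all $k$.

We make three choices, in this order. First choose $q^*$ for which (\ref{adm}) is close to
$\Theta$ modulo $2\pi$. Next choose a large $A$ for which all the numbers $b_jAY(\tau_k)$ are
close to $0$ modulo $2\pi$. Arbitrarily large such $A$ exist by Dirichlet's theorem on
simultaneous approximation \cite{hardy}. Finally choose a large $\omega_0$. By (\ref{main}), the
choices can be made so that the waveforms $y=AY+h_{q^*+q(\xi)}$ satisfy
\[
|\omega A\,v-\Phi(q(\xi))|\le\delta/2\qquad
\mbox{for all }\omega\ge\omega_0,\ |\xi-\xi_0|\le2\delta .
\]

For $\varepsilon<1/(2A\omega_0)$, use the frequency $\omega=1/[\varepsilon A\varrho(\xi)]$, which
exceeds $\omega_0$. Then $v/\varepsilon=\xi+E(\xi)$, where $|E|\le\delta$ and $E$ is continuous
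by (B). If $|\xi_*-\xi_0|<\delta$, the map $\xi\mapsto\xi_*-E(\xi)$ sends the closed ball into
itself. By Brouwer's theorem it has a fixed point, at which $v=\varepsilon\xi_*$. \eop

In the proofs we use the carriers defined by
\begin{equation}\label{carrier}
Y'(\tau)=-\sin\tau\prod_{m=1}^{H-1}(\cos\tau-\cos\gamma_m),\qquad
0<\gamma_1<\dots<\gamma_{H-1}<\pi/2 .
\end{equation}
Their critical points are $0$, $\pi$ and $\pm\gamma_m$. Only the pair $\{0,\pi\}$ has
$w_{kl}=0$ with $k\neq l$.

\subsection{Two junctions and two harmonics}

For $H=2$ the critical points are $0,\gamma,\pi,2\pi-\gamma$, and $s=(-1,1,-1,1)$. The weights
are $w_{20}=0$, $w_{10}=-w_{30}=P_0$, $w_{31}=P_1$ and $w_{21}=w_{32}=P_2$, where
\[
P_0=\frac{\pi-\gamma}{\sin\gamma\sqrt{1-\cos\gamma}},\quad
P_1=\frac{2\gamma-\pi}{\sin^2\gamma},\quad
P_2=\frac{\gamma}{\sin\gamma\sqrt{1+\cos\gamma}} .
\]
For $q=(q_0,q_1,q_2,-q_1)$ and a scalar $b$, the addition formulas give
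\begin{eqnarray}\label{prod}
F(bq+\pi s/4)=2\sin(bq_1)\,T_b,\nonumber\\
T_b=P_0\sin bq_0-P_2\sin bq_2-P_1\cos bq_1 .
\end{eqnarray}

\noindent{\it Proof of theorem \ref{th1}.} Put $\gamma=\pi/2-\delta$ with $\delta>0$ small. Then
$P_0$ and $P_2$ equal $\pi/2+O(\delta)$, and $2\delta\le|P_1|=O(\delta)$. Take $q_1=\pi$ and
$q_2=\pm\pi/2$. At $\delta=0$ the equation $T_\alpha=0$ is solved by $q_0=q_2$, and there
\[
\partial T_\alpha/\partial q_0=(\alpha\pi/2)\cos(\alpha\pi/2)\ne0 .
\]
For small $\delta$ it therefore has a simple root $q_0=q_2+O(\delta)$. At this root
\[
T_1=\pm(P_0-P_2)+P_1+O(\delta^2).
\]
For at least one of the two signs, $|T_1|\ge2\delta-O(\delta^2)>0$. Fix this sign and $\delta$.

Let $F_1$ and $F_\alpha$ be the expressions (\ref{prod}) for $b=1$ and $b=\alpha$. Both vanish at
the chosen point, and
\[
\frac{\partial F_1}{\partial q_0}=0,\qquad
\frac{\partial F_1}{\partial q_1}=-2T_1\neq0,\qquad
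\frac{\partial F_\alpha}{\partial q_0}=2\sin(\alpha\pi)\frac{\partial T_\alpha}{\partial q_0}\ne0 .
\]
Hence $J$ has rank $2$, and lemma \ref{l3} applies with $\xi_0=0$. \eop

The response takes a particularly simple form for
$y=A\cos2\tau+A_c\cos\tau+A_s\sin\tau$. For the carrier $\cos2\tau$ one has $P_0=P_2=\pi/8$ and
$P_1=0$. Up to an irrelevant common constant, the values $y(\tau_k)$ are
$(2A+A_c,\,A_s,\,2A-A_c,\,-A_s)$. For identical junctions, (\ref{main}) and (\ref{prod}) give
\begin{eqnarray}
4\omega A\,v_1\simeq-X(1)-X(\alpha),\qquad
4\omega A\,v_2\simeq-\alpha X(1)-X(\alpha)/\alpha,\nonumber\\
X(b)=\cos(2bA)\sin(bA_c)\sin(bA_s),
\end{eqnarray}
with the errors stated in (\ref{main}).

\subsection{$N$ junctions and $H$ harmonics}

The necessity of $N\le2H$ in theorem \ref{th2} is conclusion (C). We prove the remaining
assertions with a fixed carrier (\ref{carrier}).

\medskip\noindent{\it Proof of (i).} Put $n=2H$. Extend $b_1,\dots,b_N$ to $n$ distinct positive
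numbers and relabel them so that $b_1<\dots<b_n$. Let $\Delta(q)$ be the determinant with rows
$\big(F,\ b_j\partial_kF\ (k\ne1)\big)$, evaluated at the points (\ref{adm}). By lemma \ref{l3} it
suffices to find one real $q$ with $\Delta(q)\neq0$. Since $\Delta$ is entire, it is enough to
show that it does not vanish identically for complex $q$.

Put $q=-ip$, multiply row $j$ by $e^{b_jp_1}$, and let $p_1\to-\infty$. In
$F=(2i)^{-1}\sum_{k,l}w_{kl}e^{i(\vartheta_k-\vartheta_l)}$ only the terms with $l=1$ remain. Up
to a non-zero factor, the limit is the determinant with rows
\[
\Big(\sum_{k\ne1}\mu_ke^{b_jp_k},\quad b_je^{b_jp_k}\ (k\ne1)\Big),\qquad
\mu_k=w_{k1}\,e^{i\pi(s_k-s_1)/4}.
\]
All $\mu_k$ are non-zero, because $\tau_1=\gamma_1$ has no antipodal critical point. List the
indices $k\ne1$ as $k_1,\dots,k_{n-1}$, and consider the exponential
\[
\exp\big[(b_n+b_{n-1})p_{k_1}+b_{n-2}p_{k_2}+\dots+b_1p_{k_{n-1}}\big].
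\]
It can arise only when rows $n$ and $n-1$ occupy the first column and the column $k_1$. The
other rows are then fixed, since the $b_j$ are distinct. Its coefficient is
$\pm\mu_{k_1}(b_n-b_{n-1})\,b_{n-2}\cdots b_1\ne0$. \eop

\noindent{\it Proof of (ii).} The gradient of $F$ lies in the space $Z$ of vectors with zero sum,
which has dimension $2H-1$. We claim that \emph{for every sufficiently small real $\lambda$, the
gradients of $F$ on the level set $F=\lambda$ affinely span $Z$}.

At the points $\vartheta\in\{0,\pi\}^{2H}$ put $\epsilon_k=\cos\vartheta_k$. There $F=0$ and
$\partial_kF=\epsilon_k\sum_lw_{kl}\epsilon_l$. Over these points, the average of $\nabla F$ is
zero, and the average of $\epsilon_k\epsilon_l\nabla F$ is $w_{kl}(e_k-e_l)$. Neighbouring
critical points have $w_{kl}\ne0$. Thus the non-zero gradients span $Z$ linearly. Since their sum
is zero, they also span it affinely. Select $2H$ of the points at which the gradients are
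non-zero and affinely independent. For small $\lambda$, each can be displaced slightly along its
gradient onto the level $\lambda$, and affine independence persists. This proves the claim.

Now fix a unit vector $\xi\in\R^N$, and put $\lambda_j=\delta(\Lambda^{-1}\xi)_j$ with $\delta>0$
small. We choose points $\vartheta^{(j)}$ on the levels $\lambda_j$ one at a time, keeping the
rows of $J$ linearly independent. Begin with the indices for which $\lambda_j=0$. There are at
most $N-1\le2H-1$ of them, and for each the available rows span $\{0\}\times Z$. For every other
index the available rows span $\R\times Z$, which has dimension $2H\ge N$. So the choice is
always possible.

The resulting $\Theta$ is admissible because the network is non-resonant. Lemma \ref{l3}, with
$\xi_0=\delta\xi$, shows that $\cA_H$ contains all sufficiently short vectors of an open cone
around $\xi$. Finitely many such cones cover the unit sphere, and $v=0$ is obtained for $I=0$.
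\eop

\noindent{\it Proof of (iii).} Restrict $q$ to vectors that take equal values at $\gamma_m$ and
$-\gamma_m$. The reflection $\tau\to-\tau$ then preserves the phases (\ref{adm}) and reverses the
sign of $w$. Hence $F(\vartheta^{(j)})=0$ for all $j$.

Since $N\le H-1$, we may consider the minor $\det[b_j\partial_mF(\vartheta^{(j)})]$ with
$j,m=1,\dots,N$, where $\tau_m=\gamma_m$. Put $q=-ip$, multiply row $j$ by $e^{b_jp_0}$, and let
$p_0\to-\infty$. As $w_{m0}\neq0$, the limit is a non-zero multiple of $\det[e^{b_jp_m}]$. This
is not identically zero for distinct $b_j$. The minor is therefore non-zero at some real $q$ of
the restricted form, and lemma \ref{l3} applies with $\xi_0=0$. \eop

\noindent{\it Proof of (iv).} Take $H=2$. The function $F$ assumes all small values. For any unit
vector $\xi$ there is thus an admissible $\Theta$ with $\Lambda(F(\vartheta^{(j)}))_j=\delta\xi$
for some $\delta>0$. Choose $q^*$, $A$ and $\omega$ as in the proof of lemma \ref{l3}. By
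(\ref{main}), the waveform $AY+h_{q^*}$ makes $\omega Av$ as close to $\delta\xi$ as we wish.
\eop

\subsection{The full range of voltages}

We turn to theorem \ref{th3}. We use the norm $\|v\|=\max_j|[(MK)^{-1}v]_j|$, whose open unit
ball is $\Pi$, and in this subsection we regard $y$ as a function of $t$. Suppose first that the
network is non-resonant. Consider the auxiliary equation
\begin{equation}\label{relax}
\dot x=-\sum_jK_j\,\im\big[u_j(t)e^{ix_j}\big]\,Me_j+\sqrt D\,\eta(t),\qquad |u_j(t)|\le1 .
\end{equation}
It reduces to (\ref{xeq}) for $u_j=e^{ib_jy}$, and its drift has norm at most $1$. For a control
$u$ on $[0,T]$, let $\nu(u,x_0)$ be the expectation of $[x(T)-x_0]/T$ given $x(0)=x_0$.

\medskip\noindent{\it Step 1: $N$ separate controls.} We show that for $\xi\in\Pi$,
$\varepsilon>0$ and all small $D$, there is a control with $\|\nu(u,x_0)-\xi\|\le\varepsilon$ for
every $x_0$. Write $\xi=-MK\sin z^*$ with $|z^*_j|<\pi/2$. The control has three stages.

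(I) Put $u=0$ for a time $D^{-5/4}$. The phases diffuse freely. Their final law on the torus
tends to the uniform law in total variation as $D\to0$, uniformly in $x_0$.

(II) Put $u_j=1$ for a time $t_0$ that does not depend on $D$. The noiseless motion
$\dot x=-MK\sin x$ is a gradient flow with finitely many critical points on the torus, all
hyperbolic. Only $x=0$ is stable, so it attracts almost every point. Choose $t_0$ large and then
$D$ small. The phases then end in any prescribed neighbourhood of $0$ with probability
arbitrarily close to $1$.

(III) Restart the clock and put $u_j=\exp[i(z_j^*-\xi_jt)]$ for a time $D^{-3/2}$. The variable
$z=x+z^*-\xi t$ starts near $z^*$ modulo $2\pi$ and obeys
\[
\dot z=-M\nabla W+\sqrt D\,\eta,\qquad
W=\sum_jK_j\big[\cos z_j^*-\cos z_j-(z_j-z_j^*)\sin z_j^*\big].
\]
The function $W$ has a non-degenerate minimum, equal to $0$, at $z^*$. Near it, the generator
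$\cL$ of $z$ satisfies $\cL W\le-cW+O(D)$ with some $c>0$. Hence
\[
\cL W^2\le-2cW^2+O(D)\,W\le O(D^2).
\]
Choose $W_0$ so small that these bounds hold in the component of $\{W<W_0\}$ containing $z^*$,
and that the drift $-MK\sin z$ of $x$ is within $\varepsilon/2$ of $\xi$ there. By It\^o's
formula, the probability of leaving this component during the stage is at most
\[
\big[W(z(0))^2+O(D^{1/2})\big]/W_0^2 .
\]
Stage (II) makes this bound arbitrarily small with probability arbitrarily close to $1$.

As $D\to0$, stage (III) occupies a fraction of the total time that tends to $1$. The claim
follows.

\medskip\noindent{\it Step 2: one control.} Fix $D$ and the control $u$ of step 1. By
Kronecker's theorem, the curve $y\mapsto(e^{ib_jy})_j$ is dense in the torus $|u_j|=1$. The convex
hull of this torus is the polydisc $|u_j|\le1$. By switching rapidly between finitely many values
of $y$, we obtain step functions $y_n$ such that $u^{(n)}=(e^{ib_jy_n})_j$ converges to $u$
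weak-$*$ in $L^\infty[0,T]$.

For a common realization of the noise, Gronwall's inequality bounds the distance between the
corresponding solutions of (\ref{relax}) by a constant times
\[
\max_j\,\sup_{t\le T}\Big|\int_0^t(u^{(n)}_j-u_j)\,e^{ix_j}\,dt'\Big| ,
\]
where $x$ is the solution for $u$. This tends to zero uniformly in $x_0$, because the paths
$e^{ix_j}$ form a compact family in $C[0,T]$. By dominated convergence, some step function $y$
achieves $\|\nu-\xi\|\le2\varepsilon$ for all $x_0$. We call it a block for $\xi$.

\medskip\noindent{\it Step 3: exact values with finitely many harmonics.} A compact subset of
$\Pi$ lies in $\{\|\xi\|\le1-2\delta\}$ for some $\delta>0$. Take $\varepsilon=\delta/4$, and $D$
so small that blocks exist for all the vertices $\xi^\sigma=(1-\delta)MK\sigma$,
$\sigma\in\{-1,1\}^N$. Every $\xi$ with $\|\xi\|\le1-\delta$ is a convex combination
$\sum_\sigma\lambda_\sigma(\xi)\xi^\sigma$, with weights that are continuous in $\xi$.

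Divide a long period $T$ into consecutive intervals of lengths $\lambda_\sigma(\xi)T$. On each
interval repeat the corresponding block, cutting off its last copy. Call the resulting waveform
$y_\xi$. By the Markov property it has
$\|\nu-\xi\|\le2\varepsilon+O(1/T)\le3\varepsilon$ for all $x_0$.

The map $\xi\mapsto y_\xi$ is continuous into $L^2[0,T]$. The Fourier partial sums of $y_\xi$
therefore converge in $L^2$ uniformly in $\xi$. By Gronwall's inequality, the partial sums of one
sufficiently high order $H$ have $\|\nu-\xi\|\le4\varepsilon=\delta$ for all $x_0$ and $\xi$.
They define currents (\ref{drive}) with $\omega=2\pi/T$. Averaging over $x_0$ in the periodic
state gives $v=\xi+E(\xi)$, with $E$ continuous and $\|E\|\le\delta$. Brouwer's theorem, used as
in lemma \ref{l3}, shows that $\cA_H$ contains every vector of norm at most $1-2\delta$.

\medskip\noindent{\it The converse.} Suppose that $k\cdot b=0$ for an integer vector $k\ne0$.
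Choose $\sigma\in\{-1,1\}^N$ with $k\cdot MK\sigma\ne0$. If the property in theorem \ref{th3}
held, there would be a sequence of temperatures $D\to0$ and of currents with
$\langle\sin\phi\rangle\to\sigma$. The time-averaged law of $\phi$ would then concentrate at
$\pi\sigma/2$ modulo $2\pi$.

The equation for $\zeta=k\cdot(\phi-\pi\sigma/2)$ does not contain $I(t)$. Applying It\^o's
formula to $\sin\zeta$ and averaging, we get
\[
\langle\cos\zeta\;k\cdot MK\sin\phi\rangle=-\frac D2\,(k\cdot Qk)\,\langle\sin\zeta\rangle .
\]
The left side tends to $k\cdot MK\sigma\neq0$ and the right side tends to $0$. This contradiction
completes the proof of theorem \ref{th3}. \eop

For two identical junctions and irrational $\alpha$, the range reached as $D\to0$ is the rhombus
\begin{equation}
|v_1-\alpha v_2|<1-\alpha^2,\qquad |v_2-\alpha v_1|<1-\alpha^2 .
\end{equation}
By (A), no unbiased currents can go beyond it, even if they are applied to both junctions.

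\section{Summary}

We have determined how many dc voltages one unbiased current can control in a resistive network
of overdamped junctions. For the two-junction circuit of \cite{source}, two harmonics produce
every sufficiently small pair of voltages, at every coupling and every positive temperature. For
a non-resonant network, $H\ge2$ harmonics do the same for up to $2H$ junctions and for no more.
With enough harmonics and at low temperature, one source covers the whole range that is available
to $N$ separate unbiased sources.

We have not estimated the radii of the balls in theorems \ref{th1} and \ref{th2}, or the number of
harmonics in theorem \ref{th3}. The constructions use large amplitudes and high frequencies, so in
a real device the capacitance must remain negligible at those frequencies. For resonant networks
with $N\ge3$ and $H\le N\le2H$, we have shown that $\cA_H$ has interior points. Whether the origin
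is always one of them remains open.

\end{document}
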